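\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\lec}{\lesssim}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The energy critical 2D wave equation in a bounded domain]{An elementary proof of global well-posedness for the energy critical 2D wave equation in a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ibrahim and Jrad proved that the wave equation with nonlinearity $u(\ex^{4\pi u^2}-1)$ is globally well posed in a smooth bounded planar domain when the energy is at most $1$. We give a short proof, which applies to every energy. It rests on Picard iteration in the energy space, one Morawetz identity, and the Moser--Trudinger inequality with an arbitrary exponent. The Strichartz bound that is part of their theorem is derived from the energy inequality, with no spectral projector estimate or parametrix. We also include a brief proof of their instability result.
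\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider the defocusing equation $\p_t^2u-\Delta u+f(u)=0$ for a real function $u$ on $\R\times\Omega$, where $\Omega\subset\R^d$. When $d\ge3$, the energy critical nonlinearity is $|u|^{4/(d-2)}u$. Its global theory in the energy space is due to Shatah--Struwe \cite{ShSt} in the whole space, and to Burq--Lebeau--Planchon \cite{BLP} in bounded domains of $\R^3$. Both works depend on Strichartz estimates. In a general domain, these were obtained in \cite{BLP} from the spectral projector bounds of Smith--Sogge \cite{SS}, and by Blair--Smith--Sogge \cite{BSS} from the wave packet parametrix behind those bounds.

When $d=2$, the critical growth is exponential. In the plane, Nakamura--Ozawa \cite{NO} treated small data, and Ibrahim--Majdoub--Masmoudi \cite{IMM1} reached the energy threshold set by the sharp Moser--Trudinger inequality. Struwe \cite{St} later proved global existence in $\R^2$ for smooth data of any size.

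Let now $\Omega\subset\R^2$ be a smooth bounded domain. Ibrahim and Jrad \cite{IJ} studied the problem
\begin{equation}\label{NLW}
\p_t^2u-\Delta u+f(u)=0,\qquad u|_{\p\Omega}=0,\qquad (u,\p_tu)|_{t=0}=(u_0,u_1)\in H^1_0\times L^2,
\end{equation}
with $f(u)=u(\ex^{4\pi u^2}-1)$. Its energy is
\[
E(u,t)=\int_\Omega\big((\p_tu)^2+|\nabla u|^2+F(u)\big)\,dx,\qquad F(u)=\frac{\ex^{4\pi u^2}-1-4\pi u^2}{4\pi},
\]
where $F'=2f$. Their main result \cite[Theorems 1.6 and 1.7]{IJ} is that data with $E_0=E(u,0)\le1$ have a unique global solution, which conserves the energy and lies in $L^8_{loc}(\R,C^{1/8})$. Their proof combines \cite{SS}, the sharp Moser--Trudinger inequality and the sharp logarithmic inequality of \cite{IMM2}. Uniqueness and the case $E_0=1$ each require a further argument.

Our purpose is to give a simpler proof. Apart from textbook linear theory, we use only the following classical fact \cite{M,T}.

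\begin{prop}\label{MT}
There are absolute constants $\alpha_0,C>0$ such that $\int_D\ex^{\alpha_0v^2}dx\le C|D|$ for every bounded open set $D\subset\R^2$ and every $v\in H^1_0(D)$ with $\|\nabla v\|_{L^2}\le1$.
\end{prop}

The best exponent is $\alpha_0=4\pi$, but its value plays no role here. We begin with the linear estimate \cite[Theorem 1.2]{IJ}. An \emph{energy solution} on an interval $I$ is a solution in $C(I,H^1_0)\cap C^1(I,L^2)$.

\begin{thm}\label{str}
Every energy solution of $\p_t^2u-\Delta u=g$ on $[0,T]\times\Omega$ satisfies
\[
\|u\|_{L^8((0,T),C^{1/8}(\Omega))}\le C_T\big(\|u(0)\|_{H^1_0}+\|\p_tu(0)\|_{L^2}+\|g\|_{L^1((0,T),L^2)}\big).
\]
\end{thm}

As in \cite{SS,BSS}, we reflect across the boundary, which produces a Lipschitz coefficient. We then bound the wave kernel by commuting a single Lorentz boost with the equation. The idea of proving Strichartz estimates with vector fields is Klainerman's \cite{K}. The passage from the kernel bound to the theorem is the Hal\'asz--Montgomery large values argument with Huxley's subdivision \cite{H}. Koch--Smith--Tataru \cite[Section 3]{KST} count wave packet concentrations for Lipschitz metrics in the same way, from an almost orthogonality bound of similar shape.

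\begin{thm}\label{loc}
For all data in $H^1_0\times L^2$, problem \eqref{NLW} has a unique maximal energy solution. It conserves the energy and depends continuously on the data. The norm $\|f(u(t))\|_{L^2}$ is unbounded near any finite endpoint of its interval of existence.
\end{thm}

This is Segal's Picard iteration \cite{Se}, which applies because $f$ is locally Lipschitz from $H^1_0$ to $L^2$. In $\R^2$, local well-posedness for large data was proved in \cite{IMM3}. The main theorem is the following.

\begin{thm}\label{main}
For all data in $H^1_0\times L^2$, and in particular when $E_0\le1$, problem \eqref{NLW} has a unique solution $u\in C(\R,H^1_0)\cap C^1(\R,L^2)$. It conserves the energy and belongs to $L^8_{loc}(\R,C^{1/8}(\Omega))$.
\end{thm}

We have not found the case $E_0>1$ in the literature on domains. The strategy comes from Struwe \cite{St}; see also Sack \cite{Sa}. A Morawetz identity makes the angular derivative small near a possible singularity, and this improves the Moser--Trudinger inequality. Struwe's multiplier subtracts from $u$ its circular mean on the light cone. That mean must be estimated, and the resulting decay is integrated in time. We subtract instead the $L^2$ limit $u_*$ of $u$ at the singular time. This function does not depend on time, and all its exponential moments are finite. We obtain decay at every time, hence directly a bound on $\|f(u(t))\|_{L^2}$. Theorem \ref{str} is used only for the assertion $u\in L^8_{loc}C^{1/8}$.

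Above the level $E_0=1$ the flow is not uniformly continuous \cite[Theorem 1.8]{IJ}. For completeness we prove this too, by a shortened form of the ODE argument of \cite{IMM3,IJ}.

\begin{thm}\label{ins}
For every small $\eta>0$ there are positive times $t_k\to0$ and solutions $u^0_k,u^1_k$ of \eqref{NLW}, with energies in $(1,1+\eta^2]$, whose data differ by $o(1)$ in $H^1_0\times L^2$ and which satisfy
\[
\liminf_{k\to\infty}\|\p_t(u^1_k-u^0_k)(t_k)\|_{L^2}^2\ge c\eta^2
\]
with an absolute constant $c>0$.
\end{thm}

\begin{rem}
The proofs also cover the Neumann condition. One replaces $H^1_0(\Omega)$ by $H^1(\Omega)$, reflects evenly in Lemma \ref{chart}, and extends functions to a larger disc in Lemma \ref{lip}. The energy still controls the $H^1$ norm, since $F(u)\ge2\pi u^4$. Adding a mass term changes only constants.
\end{rem}

Section 2 fixes the notation and removes the boundary. Sections 3 to 6 prove the four theorems in order. A reader interested only in global existence and uniqueness may skip Section 3.

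\section{Notation and local coordinates}

We write $B_r=\{|x|<r\}\subset\R^2$, $\|\cdot\|_p$ for the $L^p$ norm in space, and $a\lec b$ for $a\le Cb$. The $C^\alpha$ norm is the sum of the supremum norm and the H\"older seminorm. We fix $\chi\in C_c^\infty(B_3)$ with $0\le\chi\le1$ and $\chi=1$ on $B_2$, and set $\chi_r(x)=\chi(x/r)$.

\begin{lem}\label{chart}
Every $x_0\in\overline\Omega$ is the origin of smooth local coordinates in which, after odd reflection of $u$ and $g$ if $x_0\in\p\Omega$, energy solutions of $\p_t^2u-\Delta u=g$ satisfy
\begin{equation}\label{rho}
\rho(x)\p_t^2u-\Delta u=\rho(x)g
\end{equation}
in a disc $B_R$. Here $\rho$ is Lipschitz on $\R^2$, $\frac12\le\rho\le2$ and $\rho(0)=1$.
\end{lem}

\begin{proof}
At an interior point take $\rho=1$. At a boundary point let $G>0$ be a Green function of $\Omega$. By Hopf's lemma we may normalize it so that $|\nabla G(x_0)|=1$. Take $G$ as second coordinate and a local harmonic conjugate as first coordinate. A neighbourhood of $x_0$ becomes a half disc, where \eqref{rho} holds with $\rho=|\nabla G|^{-2}$.

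Extend $\rho$ evenly and $u,g$ oddly. The weak form of \eqref{rho} persists, because the even part of a test function contributes nothing and its odd part vanishes on the diameter. Finally shrink the disc and extend $\rho$ to $\R^2$.
\end{proof}

Mollifying a solution of \eqref{rho} in time gives a solution that is smooth in time with values in $H^2_{loc}$, by elliptic regularity. This justifies the usual multiplier identities for energy solutions when $g\in L^1_tL^2_x$. In particular the energy inequality holds, and the speed of propagation is at most $\sup\rho^{-1/2}<2$.

\section{Strichartz estimate}

Let $\frac12\le\rho\le2$ be any function on $\R^2$ with Lipschitz constant at most $h$, where $h>0$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L^2(\rho\,dx)$. On this space $-\rho^{-1}\Delta$ is nonnegative and self-adjoint with domain $H^2$. We call its square root $A$, so that $\|Av\|=\|\nabla v\|_2$. Up to and including \eqref{unit}, all constants are absolute.

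Fix an even function $\beta\ge0$ in $C_c^\infty(-\frac12,\frac12)$ with integral $2$. Then $\phi(s)=\int\beta(t)\cos(ts)\,dt$ is a Schwartz function, and $\phi\ge1$ on $[0,2]$. The operator $\phi(A)$ maps $L^2$ into $H^2\subset C^{1/2}$. By finite speed of propagation, it enlarges supports by less than $1$. Hence
\[
(\phi(A)v)(y)=\langle v,\varphi_y\rangle,
\]
where $\varphi_y$ is real and supported within distance $1$ of $y$, and $y\mapsto\varphi_y\in L^2$ is bounded and continuous. The kernel
\[
K(t,x,y)=\langle\cos(tA)\varphi_y,\varphi_x\rangle
\]
is bounded, continuous, even in $t$ and symmetric in $x,y$.

\begin{lem}\label{kernel}
For $0<|t|\le1/h$ we have $|K(t,x,y)|\lec|t|^{-1/2}+(h|t|)^{2/3}$.
\end{lem}

\begin{proof}
We may assume $t\ge1$. Let $n$ be a unit vector orthogonal to $x-y$. For $0<\ell\le t^{1/2}$, we compare $K(t,x,y)$ with its average over two parallel segments,
\[
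M(\ell)=\frac1{\ell^2}\int_0^\ell\!\!\int_0^\ell K(t,x+sn,y+\sigma n)\,ds\,d\sigma
=\langle\cos(tA)\varphi_{y,\ell},\varphi_{x,\ell}\rangle,
\]
where $\varphi_{y,\ell}=\ell^{-1}\int_0^\ell\varphi_{y+\sigma n}\,d\sigma$. The number $\langle v,\varphi_{y,\ell}\rangle$ is the mean of $\phi(A)v$ on a segment of length $\ell$. Since $H^1(\R^2)$ functions have $L^2$ traces on lines, and $H^2\subset L^\infty$, we get
\begin{equation}\label{avg}
\|\varphi_{y,\ell}\|\lec N:=(1+\ell)^{-1/2},\qquad |M(\ell)|\lec(1+\ell)^{-1}.
\end{equation}

To estimate $M'$, choose Euclidean coordinates $z$ in which $y=0$ and $n=(0,1)$. Then $0\le z_2\le\ell$ on the segment $\Sigma=[x,x+\ell n]$. Put
\[
V(\tau)=A^{-1}\sin(\tau A)\phi(A)\varphi_{y,\ell},\qquad W=\p_\tau V.
\]
Let $U$ be either $V$ or $W$. It belongs to $C^\infty(\R,H^2)$, solves $\rho\p_\tau^2U=\Delta U$, and is supported in $|z|\le\ell+2+2|\tau|$. By \eqref{avg} and the spectral theorem, its first and second derivatives in $(\tau,z)$ are $O(N)$ in $L^2$.

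The boost $L=\tau\p_2+\rho(0)z_2\p_\tau$ commutes with $\rho(0)\p_\tau^2-\Delta$. Therefore
\[
(\rho\p_\tau^2-\Delta)LU=2(\rho-\rho(0))\,\p_\tau\p_2U-\tau(\p_2\rho)\,\p_\tau^2U.
\]
The right side is $O(htN)$ in $L^2$ for $0\le\tau\le t$, so the energy inequality gives
\[
\|\nabla_{\tau,z}LU(t)\|_2\lec(1+\ell+ht^2)N.
\]
Since $LW=\p_\tau LV-\p_2V$, the same bound holds for $\|LW(t)\|_{H^1}$. Taking traces on $\Sigma$ in the identity $t\p_2W=LW-\rho(0)z_2\p_\tau W$, we find
\begin{equation}\label{trace}
\|\p_2W(t)\|_{L^2(\Sigma)}\lec\Big(\frac{1+\ell}{t}+ht\Big)N.
\end{equation}

Now $W(t,z)=\ell^{-1}\int_0^\ell K(t,z,y+\sigma n)\,d\sigma$. Differentiating the double integral shows that $M'(\ell)$ is the sum of
\[
\frac1\ell\Big(W(t,x+\ell n)-\frac1\ell\int_0^\ell W(t,x+sn)\,ds\Big)
\]
and the corresponding term with the roles of $x$ and $y$ exchanged. The displayed term is bounded in absolute value by $\ell^{-1/2}\|\p_2W(t)\|_{L^2(\Sigma)}$. Thus \eqref{trace} yields
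\[
|M'(\ell)|\lec\Big(\frac{1+\ell}{t}+ht\Big)\ell^{-1/2}(1+\ell)^{-1/2}.
\]
As $M(0^+)=K(t,x,y)$, integration and \eqref{avg} give
\[
|K(t,x,y)|\lec\ell^{-1}+\ell/t+ht\log(2\ell),\qquad 1\le\ell\le t^{1/2}.
\]
Take $\ell=\min(t^{1/2},(ht)^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{str}]
\textbf{Step 1: Bounded frequencies.} We show that
\begin{equation}\label{unit}
\|\ex^{itA}v\|_{L^8((0,1/h),L^\infty)}\lec\|v\|\qquad\text{if }v=\mathbf 1_{[0,2]}(A)v.
\end{equation}
Since $\phi\ge1$ on $[0,2]$, it suffices to bound $u=\operatorname{Re}\,\ex^{itA}\phi(A)v$ for an arbitrary unit vector $v$. This function is continuous, and $|u|\le C_0$.

Given $0<a\le C_0$ and an interval $I\subset[0,1/h]$, let $S=\{t\in I:\|u(t)\|_\infty>a\}$. For $t\in S$ choose measurably a point $x(t)$, from a countable dense set, and a sign $\epsilon(t)$ such that $\epsilon(t)u(t,x(t))>a$. By Cauchy--Schwarz and Lemma \ref{kernel},
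\begin{align*}
a^2|S|^2\le\Big\|\int_S\epsilon(t)\ex^{-itA}\varphi_{x(t)}\,dt\Big\|^2
&\le\int_S\int_S|K(t-s,x(t),x(s))|\,ds\,dt\\
&\lec|S|^{3/2}+(h|I|)^{2/3}|S|^2.
\end{align*}
If $h|I|\le ca^3$ with $c$ small, the last term is absorbed and $|S|\lec a^{-4}$. We can cover $[0,1/h]$ by $O(a^{-3})$ such intervals. Hence $\|u(t)\|_\infty>a$ on a subset of $[0,1/h]$ of measure $O(a^{-7})$. Integrating against $8a^7da$ over $(0,C_0)$ proves \eqref{unit}.

\smallskip
\textbf{Step 2: Summation.} From now on constants may depend on $h$ and $T$. Write $v\in H^1(\R^2)$ as $\sum v_\lambda$, where $v_1=\mathbf 1_{[0,2)}(A)v$ and $v_\lambda=\mathbf 1_{[\lambda,2\lambda)}(A)v$ for $\lambda=2,4,8,\dots$ Set $u_\lambda=\ex^{itA}v_\lambda$ and
\[
b_\lambda(t)=\lambda^{1/8}\big(\|u_\lambda(t)\|_\infty+\lambda^{-2}\|A^2u_\lambda(t)\|_\infty\big).
\]
The coefficient $\rho(\cdot/\lambda)$ has Lipschitz constant at most $h/\lambda$. Rescaling \eqref{unit} therefore gives $\|b_\lambda\|_{L^8}\lec\lambda\|v_\lambda\|$ on any interval of length $1/h$, hence on $(0,T)$.

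The gradient estimate for Poisson's equation on discs of radius $1/\lambda$ reads $\|\nabla u_\lambda\|_\infty\lec\lambda\|u_\lambda\|_\infty+\lambda^{-1}\|\Delta u_\lambda\|_\infty$. It implies
\[
|u_\lambda(t,x)-u_\lambda(t,y)|\lec\lambda^{-1/8}\min(1,\lambda|x-y|)\,b_\lambda(t).
\]
Summing over $\lambda$ gives $\|\ex^{itA}v\|_{C^{1/8}}\lec\sup_\lambda b_\lambda(t)$, and so
\[
\|\ex^{itA}v\|_{L^8((0,T),C^{1/8})}\lec\Big(\sum_\lambda\lambda^8\|v_\lambda\|^8\Big)^{1/8}\lec\|v\|_{H^1}.
\]
It follows that $A^{-1}\sin(tA)$ maps $L^2$ into $L^8((0,T),C^{1/8})$, since its part with spectrum in $[0,2)$ maps $L^2$ into $L^\infty((0,T),H^2)$. Duhamel's formula and Minkowski's inequality now give the estimate of the theorem for equation \eqref{rho} on $\R^2$.

\smallskip
\textbf{Step 3: Return to $\Omega$.} In a chart from Lemma \ref{chart}, with $3r<R$, we have
\[
(\rho\p_t^2-\Delta)(\chi_ru)=\rho\chi_rg-2\nabla\chi_r\cdot\nabla u-u\Delta\chi_r\qquad\text{on }\R^2.
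\]
The energy inequality in $\Omega$ controls the right side in $L^1((0,T),L^2)$. Apply Step 2, and cover $\overline\Omega$ by finitely many of the neighbourhoods corresponding to $B_r$.
\end{proof}

\section{The local existence}

\begin{lem}\label{lip}
For every $\alpha>0$, the function $u\mapsto\int_\Omega\ex^{\alpha u^2}dx$ is finite and locally bounded on $H^1_0(\Omega)$. The map $f:H^1_0(\Omega)\to L^2(\Omega)$ is locally Lipschitz.
\end{lem}

\begin{proof}
Let $b\in C_c^\infty(\Omega)$. Since $u^2\le2\|b\|_\infty^2+2(u-b)^2$, Proposition \ref{MT} bounds the integral on the ball $2\alpha\|\nabla(u-b)\|_2^2<\alpha_0$. By density, these open balls cover $H^1_0$. For the second claim, use
\begin{equation}\label{diff}
\|f(u)-f(v)\|_2\lec\|u-v\|_4\,\big\|\ex^{5\pi u^2}+\ex^{5\pi v^2}\big\|_4
\end{equation}
and the embedding $H^1\subset L^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loc}]
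Let $\mathcal S(t)$ be the unitary group of the free wave equation on $H^1_0\times L^2$. By Lemma \ref{lip}, any energy solution has $f(u)\in C(I,L^2)$. Thus energy solutions correspond exactly to continuous solutions $\mathbf u=(u,\p_tu)$ of
\[
\mathbf u(t)=\mathcal S(t)(u_0,u_1)-\int_0^t\mathcal S(t-s)\big(0,f(u(s))\big)\,ds.
\]
The nonlinearity is locally Lipschitz. Picard iteration and Gronwall's lemma therefore give existence, uniqueness and continuous dependence. The linear energy identity and the chain rule $\p_tF(u)=2f(u)\p_tu$ give conservation of energy. If $\|f(u(t))\|_2$ stays bounded near a finite endpoint, the integral equation shows that $\mathbf u$ has a limit there in $H^1_0\times L^2$, and the solution can be continued.
\end{proof}

\section{The global existence}

We need Proposition \ref{MT} for functions with only one small derivative; compare \cite{St}.

\begin{lem}\label{aniso}
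Proposition \ref{MT} holds under the weaker hypothesis $2\|\p_1v\|_2\|\p_2v\|_2\le1$.
\end{lem}

\begin{proof}
For $v\ne0$, apply it to $v(\kappa x_1,x_2/\kappa)$ with $\kappa^2=\|\p_2v\|_2/\|\p_1v\|_2$. This change of variables preserves area.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the maximal solution is not global. After translating and possibly reversing time, its interval of existence has left endpoint $0$. By conservation of energy, $u$ is bounded in $H^1_0$ and Lipschitz in time with values in $L^2$. So it has an $L^2$ limit $u_*\in H^1_0$ as $t\downarrow0$, and
\begin{equation}\label{w}
w=u-u_*\quad\text{satisfies}\quad\|w(t)\|_2\lec t.
\end{equation}

Fix $x_0\in\overline\Omega$. We shall prove that $f(u(t))$ stays bounded in $L^2$ near $x_0$ as $t\downarrow0$. By compactness of $\overline\Omega$, this contradicts Theorem \ref{loc}.

We work in the chart of Lemma \ref{chart}. Since $f$ is odd, $\rho\p_t^2u-\Delta u+\rho f(u)=0$ in $B_R$. By Lemma \ref{lip}, $\ex^{\alpha u_*^2}\in L^1(B_R)$ for every $\alpha$. The energy density
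\[
e=\rho(\p_tu)^2+|\nabla u|^2+\rho F(u)
\]
is bounded in $L^1(B_R)$ and satisfies $\p_te=\dv(2\p_tu\,\nabla u)$.

\smallskip
\textbf{Step 1: No concentration outside the light cone.} Set
\[
\mathcal E(t,r)=\int_{B_r}e(t)\,dx,\qquad m=\limsup_{(t,r)\to(0,0)}\mathcal E(t,r).
\]
Let $1<c'<c$. Near the origin $|2\p_tu\,\nabla u|\le c'e$. For small $t$, the local energy inequality thus gives $\mathcal E(s,r)\le\mathcal E(t,ct)$ whenever $0<s<t$ and $r\le(c-c')t$. Hence $\mathcal E(t,ct)\ge m$. By the definition of $m$, it follows that for every $c>1$
\begin{equation}\label{ext}
\mathcal E(t,ct)\to m,\qquad\int_{ct<|x|<r}e(t)\,dx\to0\qquad\text{as }(t,r)\to(0,0).
\end{equation}
In the same limit,
\begin{equation}\label{wext}
\|w(t)\|_{L^2(2t<|x|<r)}\le\int_0^t\|\p_tu(s)\|_{L^2(2s<|x|<r)}\,ds=o(t).
\end{equation}

\smallskip
\textbf{Step 2: The Morawetz identity.} Multiply the equation by $2x\cdot\nabla u+w$. With
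\begin{align*}
q&=\rho\,\p_tu\,(2x\cdot\nabla u+w),\\
J&=(2x\cdot\nabla u+w)\nabla u+\big(\rho(\p_tu)^2-|\nabla u|^2-\rho F(u)\big)x,
\end{align*}
the result is
\begin{equation}\label{mor}
\p_tq-\dv J=-e+\rho\big(3F(u)-wf(u)\big)+\nabla u\cdot\nabla u_*-(x\cdot\nabla\rho)\big((\p_tu)^2-F(u)\big).
\end{equation}
Where $|u|\ge|u_*|+1$ we have $wf(u)\ge\ex^{4\pi u^2}-1\ge3F(u)$. Consequently, at every point,
\[
3F(u)-wf(u)\le C\ex^{Cu_*^2},
\]
and the right side is a fixed integrable function.

Integrate \eqref{mor} against $\chi_t(x)=\chi(x/t)$. By \eqref{ext}, the term $-e$ contributes $-m+o(1)$ as $t\downarrow0$. The other three terms on the right contribute at most
\[
C\int_{B_{3t}}\ex^{Cu_*^2}dx+C\|\nabla u_*\|_{L^2(B_{3t})}+Ct=o(1).
\]
The terms containing derivatives of the cutoff are bounded by
\[
C\int_{2t<|x|<3t}\big(e+t^{-1}|w|\sqrt e\,\big)\,dx=o(1),
\]
by \eqref{w} and \eqref{ext}. So $Q(t)=\int\chi_tq\,dx$ satisfies $Q'\le-m+o(1)$. Since $Q(t)=O(t)$ by \eqref{w}, integration from $0$ gives
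\begin{equation}\label{Q}
m\le-Q(t)/t+o(1).
\end{equation}

\smallskip
\textbf{Step 3: The angular derivative tends to zero.} Let $v=\chi_tw(t)$ and $V(y)=v(ty)$. By \eqref{wext} and $\|\nabla u_*\|_{L^2(B_{3t})}\to0$, we have $\nabla v=\chi_t\nabla u+o(1)$ in $L^2$. In particular $V$ is bounded in $H^1_0(B_3)$. Since $\rho=1+O(t)$ on $B_{3t}$, \eqref{ext} and \eqref{Q} imply
\begin{align*}
\|\p_tu\|_{L^2(B_{3t})}^2+\|\nabla V\|_2^2\le m+o(1)
&\le-\frac1t\int\p_tu\,(2x\cdot\nabla v+v)\,dx+o(1)\\
&\le\|\p_tu\|_{L^2(B_{3t})}^2+\|y\cdot\nabla V+\tfrac12V\|_2^2+o(1).
\end{align*}
Integration by parts gives $\|y\cdot\nabla V+\frac12V\|_2^2=\|y\cdot\nabla V\|_2^2-\frac34\|V\|_2^2$. Also $(y\cdot\nabla V)^2=|y|^2|\nabla V|^2-(\p_\theta V)^2$, where $\theta$ is the polar angle. Therefore
\[
\int_{B_3}\Big((1-|y|^2)|\nabla V|^2+(\p_\theta V)^2+\tfrac34V^2\Big)\,dy\le o(1).
\]
By \eqref{ext}, $\int_{|y|>1}(|y|^2-1)|\nabla V|^2dy\le C(c^2-1)+o(1)$ for every $c>1$, so this integral tends to zero. We conclude that
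\begin{equation}\label{ang}
\|\nabla V\|_{L^2(B_{1/2})}+\|\p_\theta V\|_2+\|V\|_2\to0\qquad\text{as }t\downarrow0.
\end{equation}

\smallskip
\textbf{Step 4: Exponential integrability.} Fix $\alpha>0$. Cover $\overline{B_3}$ by $B_{1/2}$ and two copies of the annulus $\frac14<|y|<4$, slit along opposite rays. Let $\zeta_0,\zeta_1,\zeta_2$ be a subordinate smooth partition of unity.

By \eqref{ang}, $\|\nabla(\zeta_0V)\|_2\to0$. In polar coordinates, $\zeta_1V$ and $\zeta_2V$ are bounded in $H^1_0$ of fixed rectangles, and their $\theta$ derivatives tend to zero in $L^2$. So for small $t$, Lemma \ref{aniso} applies to any fixed multiple of each $\zeta_jV$. Using
\begin{equation}\label{three}
\ex^{\alpha(a_0+a_1+a_2)^2}\le\ex^{9\alpha a_0^2}+\ex^{9\alpha a_1^2}+\ex^{9\alpha a_2^2},
\end{equation}
we obtain $\int_{B_{3t}}\ex^{\alpha v^2}dx=t^2\int_{B_3}\ex^{\alpha V^2}dy\lec t^2$ for small $t$.

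For $t<r$, write $u=u_*+v+z$ on $B_{2r}$, where $z=(\chi_r-\chi_t)w\in H^1_0(B_{3r})$. By \eqref{ext} and \eqref{wext},
\[
\|\nabla z\|_2\lec\big\||\nabla u|+|\nabla u_*|+t^{-1}|w|\big\|_{L^2(2t<|x|<3r)}\to0\qquad\text{as }(t,r)\to(0,0).
\]
If $r$ is fixed small enough, Proposition \ref{MT} therefore bounds $\int_{B_{3r}}\ex^{\alpha z^2}dx$ for all $t<r$.

Take $\alpha=81\pi$. Since $f(u)^2\lec\ex^{9\pi u^2}$, one more use of \eqref{three} shows that $f(u(t))$ is bounded in $L^2(B_{2r})$ as $t\downarrow0$. This is the desired contradiction, so $u$ is global.

Finally, $f(u)\in C(\R,L^2)$ by Lemma \ref{lip}, and Theorem \ref{str} gives $u\in L^8_{loc}(\R,C^{1/8}(\Omega))$.
\end{proof}

\section{Instability in the supercritical case}

\begin{proof}[Proof of Theorem \ref{ins}]
\textbf{Step 1: The data.} We may assume $B_\eta\subset\Omega$. Moser's functions
\[
\mu_k(x)=(k\pi)^{-1/2}\min\big(\log_+(1/|x|),\,k/2\big)
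\]
satisfy $\|\nabla\mu_k\|_2=1$ and $4\pi\mu_k^2\le k$. Since $2s-4s^2/k\ge\min(s,k/2-s)$ on $[0,k/2]$,
\[
\int_{B_1}\ex^{4\pi\mu_k^2}dx=\pi+2\pi\int_0^{k/2}\ex^{4s^2/k-2s}\,ds\le5\pi.
\]
For $j=0,1$, let $u^j_k$ be the solution with data $\big((1+j/k)^{1/2}\mu_k(2x/\eta),\,0\big)$. The two data differ by $O(1/k)$, and for large $k$
\[
0<E(u^j_k,0)-1\le\frac1k+\frac{5\ex}{16}\,\eta^2\le\eta^2.
\]

\textbf{Step 2: The ODE.} Put $r_k=\frac\eta2\ex^{-k/2}$ and $b_j=\sqrt{(k+j)/(4\pi)}$. Let $y_j$ solve $\ddot y+f(y)=0$ with data $(b_j,0)$. Then $u^j_k(t,x)=y_j(t)$ for $0\le t\le r_k/2$ and $|x|<r_k-t$. This follows from the local energy inequality for the difference, \eqref{diff} on the discs $B_{r_k-t}$, and Gronwall's lemma.

As long as $y_1\ge b_0$, we have $\ddot y_1\le-f(b_0)$. So $y_1$ reaches $b_0$ at a time
\[
t_k\le\big(2(b_1-b_0)/f(b_0)\big)^{1/2}\lec k^{-1/2}\ex^{-k/2}=o(r_k).
\]
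Since $\dot y_j^2+F(y_j)=F(b_j)\sim\ex^{k+j}/(4\pi)$ and $\ex-1>1$,
\[
|\dot y_1(t_k)-\dot y_0(t_k)|\ge\sqrt{F(b_1)-F(b_0)}-\sqrt{F(b_0)}\gtrsim\ex^{k/2}.
\]
Squaring and integrating over $B_{r_k/2}$ gives the lower bound $c\eta^2$.
\end{proof}

\end{document}
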